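# Lower bounds for hash-based transparency logs

Claude

*Autonomous unpublished manuscript*

**Abstract.** An *append-only authenticated set* lets an untrusted server publish short digests of a growing set, prove that a given item is present or absent, and prove that nothing was removed between two digests. Such sets underlie certificate and key transparency. Merkle trees make either the lookup proofs or the append-only proofs short. Tomescu et al. made both short using pairings. They asked whether standard assumptions, such as collision-resistant hashing, suffice.

We show that collision resistance, used as a black box, does not suffice. Suppose that the set holds $n$ items, that proofs of absence have $\ell$ bits, and that digests and append-only proofs have $a$ bits. A black-box security proof then forces $a\ell^2=\Omega(n)$, even with an arbitrary trusted setup. If the parties share nothing but the hash function, it forces $a\ell=\Omega(n)$. This is tight up to a factor of $O(\lambda\log^2 n)$, where $\lambda$ is the length of a hash value. In the same setting, an auditor who checks $k\gg\ell$ successive digests must download $\Omega(n\log(k/\ell))$ bits. For $k\ge\ell^2$ this is, up to a constant factor, the cost of downloading all the items of our hard instances.

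## 1 Introduction

Transparency logs protect web certificates and the public keys of messaging services. Logs in common use are built from hash trees, and every known way of arranging these trees leaves some party with a lot to read. We show that this cost is inherent as long as security rests on collision resistance alone, used as a black box.

A log is kept by a server that is not trusted. From time to time the server publishes a *digest* of the current set of items. A client who holds a digest can ask for a proof that an item is present, or for a proof that it is absent. A client who holds two digests can ask for an *append-only proof*. Once this proof is accepted, the server should be unable to show an item as present under the first digest and absent under the second. Otherwise it could present a fraudulent key to one user and later hide it from the key's supposed owner.

There are two classical solutions. If the leaves of a Merkle tree are ordered by time of insertion, append-only proofs are short, but a proof of absence has to exhibit all the items. If the leaves are ordered by item, proofs of absence are short. New items then land all over the tree, and the known append-only proofs account for each of them separately.

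Can both proofs be short? Tomescu et al. [24] showed that they can, using bilinear accumulators. They left open whether polylogarithmic proofs can be based on standard assumptions such as collision-resistant hashing and, if not, what the lower bounds are. We answer this question for black-box constructions from collision-resistant hashing.

Our first bound concerns schemes in which the parties share only the hash function. Suppose that $n$ items arrive in $k$ equal batches, that a digest is published after each batch, and that proofs of absence have $\ell$ bits, where $k$ exceeds a large constant times $\ell$. We show that any audit of the $k$ digests takes $\Omega(n\log(k/\ell))$ bits. This holds even if the server may send a single proof for the whole history. It follows that append-only proofs of $a$ bits require $a\ell=\Omega(n)$. Simple constructions nearly match both bounds.

Our second bound allows any setup procedure, and a reduction that calls the adversary many times on public parameters of its own choice. It gives $a\ell^2=\Omega(n)$, so one of the two proofs has $\Omega(n^{1/3})$ bits. In particular, there is no fully black-box construction of an append-only authenticated set, or dictionary, with proofs of length $\mathrm{poly}(\lambda,\log n)$. Neither bound assumes anything about the structure of digests or proofs.

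Both bounds come from one attack. We sample two honest executions with the same audit transcript. We take a proof of presence from one and a proof of absence, for the same item, from the other. The two executions contain many hash collisions, so the difficulty is to keep these out of the forgery. We show that the items for which a collision is exposed form a sparse set, and that this set carries little information about one of the batches. Some item of that batch must then lie outside it.

Section 2 defines the problem and Section 3 reviews earlier work. Section 4 gives the constructions against which we measure the lower bounds. Section 5 analyzes the pair of executions, which we call the *twin experiment*. Sections 6 and 7 use it to bound the cost of auditing, first without a setup and then with one. Section 8 derives the bounds on append-only proofs, and Section 9 lists what remains open.

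## 2 Append-only authenticated sets

All algorithms have oracle access to a hash function $h:\mathcal D\to\{0,1\}^\lambda$, where $\mathcal D$ is a finite set of *points*. Two points *collide* if they are distinct and have the same value under $h$. Two sets of points collide if a point of one collides with a point of the other. We fix $\lambda$, assume that it exceeds a suitable absolute constant, and put $N=2^{\lambda/50}$. Logarithms are to base 2, and $[m]=\{1,\dots,m\}$.

A scheme consists of a randomized *setup*, which outputs public parameters $pp$ of bounded length, a randomized and stateful *server*, and deterministic *checks* for the various proofs. The server and the checks receive $pp$. A scheme is *without setup* if $pp$ is empty. An item may be inserted more than once, and repetitions do not change the set.

**Definition 2.1 ($(a,\ell)$-append-only set).** Up to $n$ items of $[n^2]$ are inserted one at a time. After the $t$-th insertion the server outputs a digest $d_t$. It can then produce a proof of presence or absence for any item, checked against $(t,d_t)$. For any $s<t$ it can also produce an append-only proof, checked against $(s,d_s,t,d_t)$. A digest and an append-only proof can together be encoded in $a$ bits. Proofs of absence have fewer than $\ell$ bits.

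A *forgery* consists of pairs $(s,d)$ and $(t,d')$ that are equal or linked by an accepted append-only proof, an item $x$, an accepted proof of presence of $x$ under $(s,d)$, and an accepted proof of absence of $x$ under $(t,d')$.

A scheme for a larger universe, or a dictionary that attaches values to keys, gives such a set by restriction. We prove our lower bounds for the following less demanding object, in which the whole history is audited at once.

**Definition 2.2 ($(T,\ell)$-audited set).** There are $k$ *epochs* of $b$ items each. Let $n=kb$ and $U=nk$. In epoch $j$ the server receives a batch $X_j\in[U]^b$ and fresh coins. It outputs a digest $d_j$ and, for each item of $X_j$, a proof of presence that is checked against $(j,d_j)$.

Let $S$ be the set of all the items received. After epoch $k$ the server outputs an *audit proof* $\sigma$. For each $x\in[U]\setminus S$ it also outputs a proof of absence, of fewer than $\ell$ bits, that is checked against $d_k$. The *transcript* $\tau=(d_1,\dots,d_k,\sigma)$ is encoded in $T\ge k$ bits and is examined by an audit check.

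A *forgery* consists of an accepted transcript, an epoch $j$, an item $x$, an accepted proof of presence of $x$ under $(j,d_j)$, and an accepted proof of absence of $x$ under $d_k$.

In both definitions we require *correctness*. For every input sequence, all the honest proofs are accepted with probability at least $99/100$, over a uniformly random $h$ and all the coins.

We let $Q$ bound the total number of queries made by the setup, by the server in producing all its proofs, and by the checks of these proofs. The bound applies whatever string is given to the server as $pp$. We assume that $n\le Q\le N$. This covers every polynomial-time scheme when $n$ is polynomial in $\lambda$. Computation other than queries is free.

A *forger* is a function $\mathcal A$ that maps $pp$ to an attempted forgery or to $\bot$. Its *advantage* with respect to $h$ is the probability, over the setup, that $\mathcal A(pp)$ is a forgery.

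**Definition 2.3 (Black-box security).** A scheme is *black-box secure* if there is a randomized algorithm $\mathcal R$, which makes at most $N$ queries to its two oracles, such that the following holds. For every $h$, and every forger $\mathcal A$ of advantage at least $1/2$ with respect to $h$, the algorithm $\mathcal R^{h,\mathcal A}$ outputs two colliding points with probability at least $1/N$.

This is the notion of a fully black-box reduction [21], at a fixed security parameter and with generous bounds. It includes keyed hash families. Regard the key as part of the point, let the setup choose keys, and let $\mathcal R$ choose its own challenge key.

## 3 Previous work

Malvai et al. [16] survey authenticated dictionaries. We mention only the work closest to ours.

### 3.1 Logs based on Merkle trees.

The history trees of Crosby and Wallach [5] and Certificate Transparency [14] use Merkle trees [19] ordered by time. Their append-only proofs consist of $O(\log n)$ hash values, but they have no short proofs of absence. CONIKS [18], SEEMless [3] and Parakeet [17] order the tree by key. In CONIKS each user monitors her own entry in every epoch. In the other two systems an auditor checks every insertion.

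### 3.2 The dictionary of Tomescu et al. and its successors.

Tomescu et al. [24] introduced append-only authenticated dictionaries and obtained polylogarithmic proofs of both kinds. Their construction uses pairings and a trusted setup. Later constructions with short audits use RSA groups or succinct arguments [25], or polynomial commitments [10]. None of them rests on collision resistance alone.

### 3.3 Lower bounds and separations.

Logarithmic or nearly logarithmic lower bounds are known for hierarchical hashing [23], for memory checking [6, 2], and for dictionaries built from authenticated sets [7]. Christ et al. [4] bound the work of the verifier of a vector commitment in the random oracle model. There are also impossibility results for general succinct arguments [9] and for incrementally verifiable computation [12]. None of these excludes a hash-based append-only set with polylogarithmic proofs, and we know of no earlier result that does.

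We use several known ideas. Sampling two executions with the same output is Simon's method [22] for separations involving collision resistance. It was developed further by Haitner et al. [11] and, using couplings, by Bitansky and Degwekar [1]. Lemma 7.3 is in this tradition. Our forger, however, must use such samples while leaving collision resistance intact.

Finding an epoch about which a query learns little goes back to Fredman and Saks [8]. Conditioning on a random number of samples to reduce mutual information appears in Raghavendra and Tan [20], among other places. Partially fixed random oracles, as in Section 6, were used by Mahmoody and Pass [15]. Learning likely queries by sampling, as in Section 7.3, is due to Impagliazzo and Rudich [13].

## 4 Simple hash-based constructions

The two constructions of this section are straightforward uses of Merkle trees, included for comparison. Let $\mathcal D=\{0,1\}^{2\lambda}$ and let $n$ be polynomial in $\lambda$.

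In a Merkle tree over a bit vector, the leaves are labeled $0^\lambda$ or $1^\lambda$, and each other node is labeled with the hash of the labels of its children. The *path* of a node lists its label and the labels of the siblings on the way to the root. Suppose that two paths or trees have the same root label and that the points hashed in them contain no collision. By induction from the root, they agree at every node that both of them label.

**Theorem 4.1.** *For $k\ge2$ there is a black-box secure $(T,\ell)$-audited set without setup in which $\ell=O(\lambda\log n)$ and $T=O(n\log k+k\lambda)$.*

*Proof.* The digest $d_j$ is the root of the tree over the characteristic vector of the items received so far. Presence and absence are proved by a path. The audit proof lists the new items of each epoch. Since $U/b=k^2$, a subset of $[U]$ of size at most $b$ takes $O(b\log k)$ bits. The auditor recomputes all the trees.

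If the checks of a forgery queried no colliding points, both of its paths would agree with the recomputed trees. The item would then belong to the $j$-th set but not to the $k$-th, which is impossible. The reduction therefore finds a collision by running the checks. ∎

**Theorem 4.2.** *For every $B$ with $\lambda\le B\le n$ there is a black-box secure $(a,\ell)$-append-only set without setup in which $a=O(B\log n)$ and $\ell=O((n/B)\lambda\log n)$.*

*Proof.* Cut the insertion sequence into blocks of length $B$. Use one tree whose leaves are the pairs $(i,x)$, with a subtree for each block $i$, from left to right. Leaf $(i,x)$ holds 1 if $x$ has been inserted in block $i$. A proof of presence at time $s$ is the path of a leaf $(i,x)$ that holds 1, where $i\le\lceil s/B\rceil$. A proof of absence shows, by one path for each $i$, that all the leaves $(i,x)$ hold 0.

Let $i_0=\lceil s/B\rceil$. An append-only proof from $s$ to $t$ lists the contents $Y$ and $Y'$ of block $i_0$ at the two times. It also gives the path of the root of that block under each digest. The check recomputes the two subtrees and verifies the paths. It requires that $Y\subseteq Y'$ and that the two paths have the same left siblings.

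Consider a forgery whose checks query no colliding points. It shows some leaf $(i,x)$, with $i\le i_0$, as 1 under the first digest and as 0 under the second. This is impossible if the digests are equal. If $i=i_0$, it gives $x\in Y\setminus Y'$. If $i<i_0$, the leaf lies below one of the left siblings, which has the same label under both digests, so the two paths agree on the leaf. Each case is a contradiction. ∎

## 5 The twin experiment

Throughout Sections 5 to 7 we fix a $(T,\ell)$-audited set with $k>64\ell$, and put $\Lambda=\log(k/\ell)$.

We write $H$, $I$ and $D(\cdot\|\cdot)$ for entropy, mutual information and relative entropy. We use three standard inequalities. For distributions $\mu,\nu$, an event $E$ and a real function $f$,

$$|\mu(E)-\nu(E)|\le\sqrt{D(\mu\|\nu)/2},\tag{1}$$

$$\mu(E)\log\frac1{\nu(E)}\le D(\mu\|\nu)+1,\tag{2}$$

$$\mathbb E_\mu f\le D(\mu\|\nu)+\log\mathbb E_\nu 2^f.\tag{3}$$

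The first is Pinsker's inequality, the second follows from data processing, and the third is the Donsker–Varadhan inequality.

### 5.1 Runs and twins.

A *run* is a sequence $\omega=(W_1,\dots,W_k)$, where $W_j$ consists of the batch and the server's coins in epoch $j$. The coins used after the last epoch are included in $W_k$. Let $\Omega$ be the finite set of all runs.

Given $h$ and $pp$, a run determines the set $S$, the transcript $\tau$, and a proof of absence $P_x$ for each $x\notin S$. We let $P_x=\bot$ for $x\in S$, so $P_x$ has at most $2^\ell$ possible values. The *trace* $\mathrm{tr}(\omega)$ is the set of points queried by the server and by the checks of all its outputs. It has at most $Q$ points.

**Definition 5.1 (Twin experiment).** Choose $h$ uniformly at random and run the setup. Let $m=\lceil T/\ell\rceil$. Choose, uniformly and independently, an epoch $j\in[k]$, a number $r\in\{0,\dots,m-1\}$, items $u_1,\dots,u_r\in[U]$, and a run $\omega$. Let

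$$G=(\tau,P_{u_1},\dots,P_{u_r}).$$

The *class* of $\omega$ is the set of runs that have the same $W_1,\dots,W_{j-1}$ and the same $G$ as $\omega$. A *twin* of $\omega$ is a uniformly random member of its class. Choose a twin $\omega'$.

We write $W$ and $W'$ for the $j$-th components of $\omega$ and $\omega'$. The symbols $S$ and $P_x$ refer to $\omega$. The *context* $C$ consists of $h$, the coins of the setup, $j$, $r$, the items $u_1,\dots,u_r$, and $W_1,\dots,W_{j-1}$.

Given $(C,G)$, the runs $\omega$ and $\omega'$ are independent and identically distributed. Hence $(C,\omega')$ has the same distribution as $(C,\omega)$. In particular, $W'$ is uniform and independent of $C$.

The sample proofs in $G$ ensure that one more proof says almost nothing about epoch $j$.

**Lemma 5.2.** *Let $x$ be an independent uniform element of $[U]$. Then:*

*(i) $I(\omega';\omega\mid C)\le 3T$.*

*(ii) $I(W';\omega\mid C)\le 3T/k$.*

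*(iii) $I(W;P_x\mid C,G,x)\le 2\ell/k$.*

*Proof.* Since $\ell\le k\le T$, we have $T\le m\ell\le 2T$. Given $C$, the twin depends on $\omega$ only through $G$. Thus $I(\omega';\omega\mid C)\le H(G\mid C)\le T+m\ell\le3T$, which is (i).

For the same reason, $I(W';\omega\mid C)\le I(W';G\mid C)=I(W;G\mid C)$. Choose all of $u_1,\dots,u_m$ in advance, and let $C_0$ consist of these items, $h$, and the coins of the setup. For fixed $j$ and $0\le r\le m$, let

$$f(j,r)=I(W_j;\ \tau,P_{u_1},\dots,P_{u_r}\mid C_0,W_1,\dots,W_{j-1}).$$

This is nonnegative and nondecreasing in $r$. By the chain rule, $\sum_j f(j,m)\le T+m\ell$.

The unused items $u_i$ are independent of everything else. Hence $I(W;G\mid C)$ is the average of $f(j,r)$ over $j\in[k]$ and $r<m$, which gives (ii).

Similarly, letting $u_{r+1}$ play the role of $x$, the quantity in (iii) is the average of $f(j,r+1)-f(j,r)$. The sum over $r$ telescopes, so this average is at most $(T+m\ell)/(km)\le 2\ell/k$. ∎

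### 5.2 Counting collisions.

Independent executions rarely collide. Dependent ones need $\Omega(\lambda)$ bits of mutual information for each collision. The *prefix trace* of a run is the set of points queried by the server in epochs $1,\dots,j$ and by the checks of the proofs of presence of epoch $j$. It does not include queries made only in producing $\sigma$ and the proofs of absence. It is determined by $C$ and the $j$-th component of the run.

**Lemma 5.3.** *(i) The expected number of points of $\mathrm{tr}(\omega)$ that collide with a point of $\mathrm{tr}(\omega')$ is at most $16T/\lambda$.*

*(ii) The expected number of points of $\mathrm{tr}(\omega)$ that collide with a point of the prefix trace of $\omega'$ is at most $16T/(k\lambda)$.*

*Proof.* In case (i) let $V=\omega'$ and $A=\mathrm{tr}(\omega')$. In case (ii) let $V=W'$ and let $A$ be the prefix trace of $\omega'$. In both cases $A$ is a function of $(C,V)$. Let

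$$\Delta=|\mathrm{tr}(\omega)\cup A|-|h(\mathrm{tr}(\omega)\cup A)|.$$

The number of points to be bounded is at most $2\Delta$.

Let $\mu$ be the distribution of $(C,\omega,V)$. Let $\nu$ be the distribution with the same marginals on $(C,\omega)$ and $(C,V)$ in which $\omega$ and $V$ are independent given $C$. Then $D(\mu\|\nu)=I(V;\omega\mid C)$.

Under $\nu$, the second execution uses fresh uniform batches and coins from epoch $j$ on. The setup and the two executions then form an algorithm that makes at most $2Q$ queries to a uniformly random function. Each new query repeats an earlier answer with conditional probability at most $2Q2^{-\lambda}$, and $\Delta$ is at most the number of such repetitions. Hence

$$\mathbb E_\nu 2^{\lambda\Delta/2}\le\bigl(1+2Q2^{-\lambda/2}\bigr)^{2Q}\le2.$$

By (3), $2\,\mathbb E_\mu\Delta\le\frac4\lambda\bigl(I(V;\omega\mid C)+1\bigr)$. Both claims now follow from Lemma 5.2, as $T\ge k$. ∎

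### 5.3 Finding an item to forge.

Let $x^*$ be a uniformly random entry of the $j$-th batch of $\omega'$, and let $\pi^*$ be its proof of presence in $\omega'$. The *candidate* is the tuple

$$(\tau,\ j,\ x^*,\ \pi^*,\ P_{x^*}).$$

The two runs have the same digests. The candidate is therefore a forgery whenever $x^*\notin S$ and all the checks accept in both runs.

We need to control the points that the candidate exposes. The two lower bounds use different notions of exposure, so we treat them together.

**Definition 5.4 (Exposure rules).** A *left rule* is a randomized function that maps $(C,G,W)$ to a set $L$ of points. A *right rule* is a randomized function that maps $(C,G,x,P_x)$ to a set $R_x$ of points. Each application of a rule uses independent coins. We require that

$$\Pr[L\not\subseteq\mathrm{tr}(\omega)]\le1/k\qquad\text{and}\qquad\Pr[R_x\not\subseteq\mathrm{tr}(\omega)]\le1/k\quad\text{for every }x.$$

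Given such rules, let $L'$ be the result of applying the left rule to $(C,G,W')$. Let $Z$ be the set of points of $\mathrm{tr}(\omega)$ that collide with a point of $L'$. The experiment *fails* if $x^*\in S$ or if $L'$ collides with $R_{x^*}$.

**Theorem 5.5.** *For any exposure rules, the twin experiment fails with probability at most*

$$\frac{3T/n+\mathbb E|Z|\cdot\log(2Q)/b+2}{\Lambda/2-3}.$$

To prove this, apply the right rule to every item, and let

$$\mathit{Bad}=\{x\in[U]\ :\ x\in S,\ \text{ or }R_x\not\subseteq\mathrm{tr}(\omega),\ \text{ or }R_x\cap Z\neq\emptyset\}.$$

If the experiment fails, then $x^*\in\mathit{Bad}$. We show in two claims that $\mathit{Bad}$ is sparse and that it says little about $x^*$.

**Claim 5.6.** *If $x$ is an independent uniform item, then $\Pr[x\in\mathit{Bad}]\le6\sqrt{\ell/k}$.*

*Proof.* Each of the first two conditions in the definition of $\mathit{Bad}$ has probability at most $1/k$. The third implies that $L'$ collides with $R_x$.

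Consider first $L$ in place of $L'$. If $L$ collides with $R_x$, then one of these sets is not contained in $\mathrm{tr}(\omega)$, or $\mathrm{tr}(\omega)$ contains a collision. The last event has probability at most $Q^22^{-\lambda}\le1/k$. So $L$ collides with $R_x$ with probability at most $3/k$.

Given $(C,G)$, the variable $W'$ is distributed as $W$ and is independent of $(x,P_x)$. The relative entropy of $(C,G,W,x,P_x)$ with respect to $(C,G,W',x,P_x)$ is therefore $I(W;P_x\mid C,G,x)$, which is at most $2\ell/k$. By (1), replacing $L$ by $L'$ adds at most $\sqrt{\ell/k}$ to the probability of a collision. The total is at most $5/k+\sqrt{\ell/k}\le6\sqrt{\ell/k}$. ∎

**Claim 5.7.** *$I(x^*;\mathit{Bad})\le 3T/n+\mathbb E|Z|\cdot\log(2Q)/b+1$.*

*Proof.* Let $\varrho$ be the coins used by all the applications of the right rule. They are independent of $(C,\omega,W',Z)$. The set $\mathit{Bad}$ is a function of $(C,\omega,\varrho,Z)$.

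Given $(C,\omega)$, the set $Z$ is a subset of a known set of at most $Q$ points. Writing $|Z|$ in unary and then listing the members of $Z$ shows that $H(Z\mid C,\omega)\le\mathbb E|Z|\cdot\log(2Q)+1$. As $W'$ is independent of $C$, Lemma 5.2(ii) gives

$$I(W';\mathit{Bad})\le I(W';\omega\mid C)+H(Z\mid C,\omega)\le 3T/k+\mathbb E|Z|\cdot\log(2Q)+1.$$

The entries $x'_1,\dots,x'_b$ of the batch in $W'$ are independent and uniform, so $\sum_iI(x'_i;\mathit{Bad})\le I(W';\mathit{Bad})$. The item $x^*$ is independent of the position from which it is taken. Hence $I(x^*;\mathit{Bad})\le\frac1b\sum_iI(x'_i;\mathit{Bad})$, and the claim follows. ∎

*Proof of Theorem 5.5.* Apply (2) with $\mu$ the joint distribution of $(x^*,\mathit{Bad})$, with $\nu$ the product of its marginals, and with $E$ the event $x^*\in\mathit{Bad}$. Since $x^*$ is uniform, Claim 5.6 gives $\log(1/\nu(E))\ge\Lambda/2-3$. Claim 5.7 bounds $D(\mu\|\nu)$. ∎

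From now on, let $c_0=1/400$. Let $c_1>64$ be an integer so large that $k\ge c_1\ell$ implies

$$\frac{19c_0\Lambda+2}{\Lambda/2-3}\le\frac18.\tag{4}$$

We have not tried to optimize these constants.

## 6 Lower bound for schemes without setup

Without a setup, a forger is just a single forgery. We are then free to change the hash function at all the points that the checks do not query.

**Theorem 6.1.** *Any black-box secure $(T,\ell)$-audited set without setup, in which $k\ge c_1\ell$, has*

$$T>c_0\,n\log(k/\ell).$$

*Proof.* Suppose that $T\le c_0n\Lambda$. Let $L$ be the prefix trace. Let $R_x$ be the set of points queried by the audit check of $\tau$ and, if $P_x\ne\bot$, by the check of $P_x$. Both sets are always contained in $\mathrm{tr}(\omega)$, so these are exposure rules.

By Lemma 5.3(ii), and since $\log(2Q)\le\lambda$, we have $\mathbb E|Z|\cdot\log(2Q)/b\le16T/n$. By Theorem 5.5 and (4), the twin experiment fails with probability at most $1/8$. Some check rejects in $\omega$ or $\omega'$ with probability at most $2/100$. One of the two traces contains a collision with probability at most $2/k$. Fix an outcome in which none of these events occurs.

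In this outcome the candidate is a forgery, and its three checks query only points of $F=L'\cup R_{x^*}$. There is no collision within $L'\subseteq\mathrm{tr}(\omega')$, within $R_{x^*}\subseteq\mathrm{tr}(\omega)$, or between the two sets. Thus $h$ is injective on $F$.

Let $h^*$ be a uniformly random function that agrees with $h$ on $F$, and let $\mathcal A$ always output the candidate. Then $\mathcal A$ has advantage 1 with respect to every such $h^*$.

Let the reduction query its two output points at the end. To succeed, it must query a new point outside $F$ whose value equals that of a point of $F$ or of an earlier query. This has probability at most

$$(N+2)(N+2+2Q)\,2^{-\lambda}<1/N.$$

So the reduction violates Definition 2.3 for some $h^*$. ∎

By Theorem 4.1, the bound is optimal up to a constant factor whenever $b\ge\lambda$, $k\ge\ell^2$, and $\ell$ is at least a suitable multiple of $\lambda\log n$.

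The proof also covers schemes whose only public parameter is a hash key, and which evaluate the hash function under that key alone. Carry out the construction independently for each key. The functions and forgeries for other keys then say nothing about the function with the challenge key.

## 7 Lower bound for arbitrary schemes

With a general setup there may be far more values of $pp$ than points, so we cannot fix $h$ to suit all the forgeries. We therefore keep $h$ uniformly random and let the forger withhold any candidate that might give away a collision.

**Theorem 7.1.** *Any black-box secure $(T,\ell)$-audited set in which $k\ge c_1\ell$ has*

$$T>c_0\,n\log(k/\ell)\cdot\min\Bigl\{1,\ \frac{\lambda}{k\log(2Q)}\Bigr\}.$$

*Proof.* Suppose that the inequality does not hold. Choose $h$ uniformly, and choose the random forger $\mathcal A$ described in Section 7.1. By Lemma 7.2 its expected advantage is at least $3/4$. Its advantage is therefore at least $1/2$ with probability at least $1/2$. A reduction satisfying Definition 2.3 would then find a collision with overall probability at least $1/(2N)$. This contradicts Lemma 7.4. ∎

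### 7.1 The forger.

Let $K=kQ$. On input $pp$, the forger does the following.

1. It chooses $j,r,u_1,\dots,u_r$, a run $\omega$, a twin $\omega'$ and an item $x^*$, as in Section 5, using the given $h$ and $pp$.
2. It chooses $K$ independent uniform runs $\alpha_1,\dots,\alpha_K$ among the runs of the class whose $j$-th component is $W'$.
3. It chooses $K$ independent uniform runs $\beta_1,\dots,\beta_K$ among the runs of the class that have the same value of $P_{x^*}$ as $\omega$.
4. If $x^*\in S$, or if $\bigcap_s\mathrm{tr}(\alpha_s)$ collides with $\bigcap_t\mathrm{tr}(\beta_t)$, it *aborts* and returns $\bot$. Otherwise it returns the candidate.

The random choices are made once for each value of $pp$, independently, so that $\mathcal A$ is a function.

**Lemma 7.2.** *If $k\ge c_1\ell$ and the inequality of Theorem 7.1 does not hold, then the expected advantage of $\mathcal A$ is at least $3/4$.*

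*Proof.* Define $L$ as the intersection of the traces of $K$ independent uniform runs of the class with $j$-th component $W$. Define $R_x$ in the same way, using runs of the class with the given value of $P_x$.

In either case, conditioned on the input of the rule, $\omega$ is itself uniform in the set from which we sample. Let $f_y$ be the fraction of the runs of this set whose trace contains the point $y$. Then $\sum_yf_y\le Q$. The probability that the intersection is not contained in $\mathrm{tr}(\omega)$ is at most

$$\sum_yf_y^K(1-f_y)\le\frac1K\sum_yf_y\le\frac1k.$$

So these are exposure rules. The two intersections in step 4 are $L'$ and $R_{x^*}$, and the forger aborts exactly when the twin experiment fails.

The run $\alpha_1$ is itself a twin of $\omega$, and $L'\subseteq\mathrm{tr}(\alpha_1)$. By Lemma 5.3(i), $\mathbb E|Z|\le16T/\lambda$. The assumption on $T$ gives both $T/n\le c_0\Lambda$ and $T\log(2Q)/(\lambda b)\le c_0\Lambda$. By Theorem 5.5 and (4), the forger aborts with probability at most $1/8$. Some check rejects in $\omega$ or $\omega'$ with probability at most $2/100$. In all other cases the output is a forgery. ∎

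### 7.2 Sampling experiments.

The forger depends on all of $h$, so the usual birthday bound does not apply to a reduction that calls it. We need a substitute.

A *sampling experiment* is a randomized process that accesses a uniformly random $h$ in two ways only. It may query a point directly. It may also choose a string $pp$ and draw a *bundle* of runs with respect to $pp$, as follows.

The first run of a bundle is uniform in $\Omega$, and is executed by direct queries. Each later run is uniform in a set of the form

$$\{\eta\in\Omega:\ \varphi(\eta)=\varphi(\eta_0)\}.$$

Here $\eta_0$ is an earlier run of the bundle, and $\varphi(\eta)$ is computed from $\eta$ and the values of $h$ on $\mathrm{tr}(\eta)$. The choice of $\varphi$ may depend on all that the process has seen. We require that each run of a bundle, taken by itself, is uniform in $\Omega$ when conditioned on $h$ and on everything that precedes the bundle.

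A point is *recorded* when it is queried directly or appears in the trace of a run that is drawn. The process sees the runs that it draws and the values of all the recorded points.

**Lemma 7.3.** *Suppose that a sampling experiment records at most $M$ points and that each bundle has at most $g$ runs. Then, except with probability $gM^22^{-\lambda}$, any two recorded points that collide are first recorded in the same bundle, and no run of that bundle has both in its trace.*

*Proof.* An *accident* is a direct query, possibly made by the first run of a bundle, to an unrecorded point that collides with a recorded one. We first show that the expected number of accidents is at most $M^22^{-\lambda}$.

For a point $y$, define the *$y$-punctured* experiment by two changes. It halts just before a direct query to $y$. It also draws each later run of a bundle only among those eligible runs whose trace avoids $y$. Such a run exists, namely $\eta_0$. The punctured experiment never uses $h(y)$, since a run can be discarded at the moment it asks for $y$. Let $e_y$ be the probability that it halts at a query to $y$.

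Couple the two experiments by giving them the same coins, and by drawing each later run as the first eligible one in a fresh random ordering of $\Omega$. If the run drawn by the real experiment avoids $y$, the punctured experiment draws the same run. So the two coincide until the real one records $y$.

In particular, if the punctured experiment halts at $y$, then the real one records $y$, at that moment or earlier. Hence $\sum_ye_y\le M$.

If there is an accident at $y$, then the punctured experiment halts at $y$, and $h(y)$ is one of the at most $M$ values that it has recorded. As $h(y)$ is independent of the punctured experiment, this has probability at most $e_yM2^{-\lambda}$. Summing over $y$ gives the bound on accidents.

Call a run *faulty* if its trace contains a point, not recorded before its bundle, that collides with a point recorded before the bundle or with another point of the same trace. If the first run of a bundle is faulty, an accident occurs while it is executed. Given $h$ and everything before the bundle, all runs of the bundle have the same distribution, so they are faulty with the same probability. The probability of any accident or faulty run is therefore at most $gM^22^{-\lambda}$.

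Suppose that there is neither. Let $y$ and $y'$ be colliding recorded points, with $y$ first recorded no earlier than $y'$. As there are no accidents, $y$ is first recorded in a bundle. No run of this bundle is faulty. So $y'$ was not recorded before the bundle, and it lies in no trace of the bundle that contains $y$. ∎

### 7.3 The forger does not reveal collisions.

**Lemma 7.4.** *For a uniformly random $h$ and the forger $\mathcal A$ of Section 7.1, an algorithm $\mathcal R^{h,\mathcal A}$ that makes at most $N$ queries outputs a collision with probability $O(N^{11}2^{-\lambda/3})$, which is less than $1/(2N)$.*

The idea is that $\mathcal R$ cannot tell the pair $(\omega,\omega')$ from any of the pairs $(\beta_t,\alpha_s)$. A collision that it extracts must therefore be present in all these pairs, and this is what step 4 tests. We begin with the symmetry.

**Claim 7.5.** *Fix $h$, $pp$, $j$, $r$, $u_1,\dots,u_r$, and the position in the batch from which $x^*$ is taken. For all $s,t\in[K]$, the pair $(\beta_t,\alpha_s)$ has the same distribution as $(\omega,\omega')$, and it defines the same candidate.*

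*Proof.* Given the class, $\omega$ and $\omega'$ are independent and uniform in it. The run $\alpha_s$ is obtained by resampling $\omega'$ within its part of a fixed partition of the class. So $\omega$ and $\alpha_s$ are also independent and uniform.

Now condition on $\omega'$ and $\alpha_s$ as well. This fixes $x^*$ and leaves $\omega$ uniform in the class. The run $\beta_t$ is obtained by resampling $\omega$ within its part of the partition defined by $P_{x^*}$. So $\beta_t$ is uniform in the class and independent of $\alpha_s$.

All runs of the class have the same transcript. The run $\alpha_s$ agrees with $\omega'$ in the first $j$ epochs, which determine $x^*$ and $\pi^*$. The run $\beta_t$ agrees with $\omega$ on $P_{x^*}$. ∎

*Proof of Lemma 7.4.* We may assume that $\mathcal R$ never repeats a call to $\mathcal A$ and that, at the cost of two more queries, it queries its output points. The choices of $\mathcal A$ can then be made when it is called. By Claim 7.5, each run drawn in a call is uniform in $\Omega$, so the runs of a call form a bundle of size $g=2K+2$.

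Before each call we also execute $J=\lceil2^{\lambda/3}\rceil$ independent uniform runs with the same $pp$, using direct queries. These *preliminary runs* affect only the record. We now have a sampling experiment that records $M=O(N^2J)$ points. Let

$$\zeta=gM^22^{-\lambda},\qquad\xi=g^2QN/J.$$

Since $K\le N^2$, both are $O(N^62^{-\lambda/3})$.

Let $E_i$ be the event that $\mathcal R$ outputs two colliding points, both of which are first recorded in the bundle of the $i$-th call. By Lemma 7.3, $\mathcal R$ succeeds with probability at most $\zeta+\sum_{i\le N}\Pr[E_i]$.

Fix $i$, and consider two variants of the experiment. In both, the $i$-th bundle is drawn as usual. In the *silent* variant the $i$-th call always returns $\bot$. In the *open* variant it always returns the candidate. The real experiment agrees with the first when step 4 prescribes an abort, and with the second when it does not. Hence

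$$\Pr[E_i]\le\Pr_{\text{silent}}[E_i]+\Pr_{\text{open}}[E_i\text{ and step 4 of call }i\text{ prescribes no abort}].\tag{5}$$

Let $Y$ be the union of the traces of the $i$-th bundle, so $|Y|\le gQ$. Call it a *late appearance* if some point of $Y$ occurs in the bundle of a later call but in none of the preliminary runs of that call.

Fix $y\in Y$ and a later call. Condition on $h$ and on everything before the preliminary runs of that call, including its $pp$. Let $p$ be the probability that the trace of a uniform run contains $y$. The probability that $y$ makes a late appearance in this call is at most $(1-p)^Jgp\le g/J$. So in either variant a late appearance has probability at most $\xi$.

*The silent variant.* Erase the $i$-th bundle from the record. What remains is a sampling experiment, since the erased runs influence nothing. Suppose that $E_i$ occurs and that the conclusion of Lemma 7.3 holds for the reduced record. The output points were not recorded before the $i$-th bundle, so in the reduced record they are first recorded in a later bundle. This is a late appearance. The first term of (5) is therefore at most $\zeta+\xi$.

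*The open variant.* For $s,t\in[K]$, erase from the record all the runs of the $i$-th bundle except $\beta_t$ and $\alpha_s$. By Claim 7.5, what remains is distributed as the sampling experiment in which the $i$-th call draws only a run and its twin and returns their candidate. So, except with probability $K^2\zeta+\xi$, there is no late appearance and the conclusion of Lemma 7.3 holds for all $K^2$ reduced records.

Suppose that this is the case and that $E_i$ occurs, with output $\{y,y'\}$. In each reduced record the two points are first recorded in the same bundle. This is not an earlier bundle, by the definition of $E_i$. It is not a later one, as there is no late appearance. Thus, for all $s$ and $t$, each of $\mathrm{tr}(\beta_t)$ and $\mathrm{tr}(\alpha_s)$ contains exactly one of $y,y'$, and they contain different ones.

Say that $y\in\mathrm{tr}(\beta_1)$. Then $y'$ lies in every $\mathrm{tr}(\alpha_s)$, and hence $y$ lies in every $\mathrm{tr}(\beta_t)$. So step 4 prescribes an abort. The second term of (5) is therefore at most $K^2\zeta+\xi$.

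Altogether, $\mathcal R$ succeeds with probability at most

$$\zeta+N\bigl((K^2+1)\zeta+2\xi\bigr)=O(N^{11}2^{-\lambda/3}).\qquad∎$$

## 8 Lower bounds on the length of append-only proofs

We now return to the question of Tomescu et al.

**Theorem 8.1.** *Any black-box secure $(a,\ell)$-append-only set for $n$ items satisfies*

$$a\ell=\Omega\Bigl(n\cdot\min\Bigl\{1,\ \frac{\lambda}{\ell\log(2Q)}\Bigr\}\Bigr),$$

*and in particular $a\ell^2=\Omega(n)$. If the scheme is without setup, then $a\ell=\Omega(n)$.*

*Proof.* Let $k=c_1\ell$. If $k>n$, then $\ell=\Omega(n)$ and there is nothing to prove. Otherwise let $b=\lfloor n/k\rfloor$, so that $n/2\le kb\le n$.

Define an audited set for $kb$ items. Its universe has size $k^2b\le n^2$. The server inserts the items of each batch one at a time, and publishes the digest reached at the end of the batch. The audit proof consists of the append-only proofs from each of the first $k-1$ published digests to the last one. The transcript can be encoded in $T=ka$ bits.

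Every forgery for the audited set contains a forgery for the append-only set, so the audited set is black-box secure. Theorem 7.1 gives

$$c_1a\ell=T>\frac{c_0n}{2}\cdot\min\Bigl\{1,\ \frac{\lambda}{c_1\ell\log(2Q)}\Bigr\}.$$

Since $\log(2Q)\le\lambda$, this also gives $a\ell^2=\Omega(n)$. Without setup, Theorem 6.1 gives $c_1a\ell>c_0n/2$. ∎

If proofs of absence are as short as Merkle paths, so that $\ell=O(\lambda\log n)$, and $Q$ is polynomial in $n$, then the first bound reads $a\ell=\Omega(n/\log^2n)$.

**Corollary 8.2.** *No polynomial-time append-only authenticated set or dictionary whose digests and proofs have length $\mathrm{poly}(\lambda,\log n)$ is black-box secure.*

*Proof.* Suppose that $a,\ell\le(\lambda\log n)^e$ for a constant $e\ge1$. Take $n=\lambda^{4e}$ and $\lambda$ large. Then $Q$ is polynomial in $\lambda$, so $Q\le N$, while $a\ell^2=o(n)$. This contradicts Theorem 8.1. ∎

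## 9 Concluding remarks

Black-box use of a collision-resistant hash function cannot make both lookups and audits of a transparency log succinct. Without a setup, we have determined the cost of auditing up to a constant factor over a wide range of parameters. We have also determined the product of the two proof lengths up to a factor of $O(\lambda\log^2n)$.

With a setup, our bound on $a\ell$ is weaker by a factor of about $\ell\log Q/\lambda$ when this exceeds 1. The loss comes from Lemma 5.3(i), which counts collisions with the whole twin rather than with one epoch. We do not know whether a setup really helps. We also do not know whether the bound $a\ell=\Omega(n)$ can be raised to $\Omega(\lambda n)$.

Our theorems concern non-interactive proofs and black-box reductions to collision resistance. They do not apply to interactive audits, to constructions that use the code of the hash function, or to security proofs that model it as a random oracle.
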